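\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qtn}[thm]{Question}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The diameters of the flip-graphs of non-orientable filling surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_n$ be a non-orientable surface of fixed topology with $n$ marked points on a privileged boundary component, and let $\MF(\Sigma_n)$ be the flip-graph of its triangulations up to homeomorphism. Panda, Parlier, and Pournin showed that the diameter of this graph grows at a rate between $5n/2$ and $4n$. We determine this diameter up to an additive constant for every non-orientable surface. It is $5n/2+O(1)$ for the M\"obius strip with at most one puncture and $3n+O(1)$ in all other cases. These cases include the one-holed Klein bottle, for which an upper bound of $23n/8+O(1)$ had been stated. For the unpunctured M\"obius strip, we show that the diameter is exactly $\lfloor5n/2\rfloor-2$ and that it becomes $3n+O(1)$ when only simplicial triangulations are allowed. The latter result answers a question of Edelman and Reiner up to an additive constant.
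\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Let $\Sigma$ be a compact connected surface with a distinguished boundary component, called \emph{privileged}. Finitely many points are marked outside of that component, with at least one on each of the other boundary components. The marked points in the interior are the \emph{punctures}. Following \cite{PP17}, we call $\Sigma$ a \emph{filling surface} and write $\Sigma_n$ for the surface obtained by marking $n$ further points on the privileged boundary.

An \emph{arc} of $\Sigma_n$ is a homotopically non-trivial simple path between marked points, taken up to isotopy, and a \emph{triangulation} is a maximal set of pairwise non-crossing arcs. Loops and multiple arcs are allowed. A \emph{flip} exchanges the diagonals of the quadrilateral formed by two distinct adjacent triangles. Triangulations and flips are the vertices and edges of the \emph{flip-graph} $\F(\Sigma_n)$, which is connected (see \cite{DP19,Hat91}). The group $\Mod(\Sigma_n)$ of the isotopy classes of homeomorphisms of $\Sigma_n$ that fix the privileged boundary pointwise acts on that graph, and the quotient is the finite \emph{modular flip-graph} $\MF(\Sigma_n)$. It will not matter here whether these homeomorphisms may permute the other marked points. We are interested in the growth rate
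$$
c_\Sigma=\lim_{n\rightarrow\infty}\frac{\diam(\MF(\Sigma_n))}{n}.
$$

This rate is $2$ for the disk \cite{Pou14,STT88} and the once-punctured disk \cite{PP18b}. Parlier and Pournin \cite{PP17} proved that it is at most $4$ for all orientable surfaces, that it is $5/2$ for the cylinder, and that it is $3$ for the three-holed sphere with labeled holes. They bounded it in \cite{PP18a} for the orientable \emph{one-holed} surfaces, those with a single boundary component and no puncture.

The non-orientable case was taken up by Panda, Parlier, and Pournin \cite{PPP25}. They proved \cite[Theorem 3.1]{PPP25} that every non-orientable filling surface satisfies
\begin{equation}\label{eq.PPP}
\diam(\MF(\Sigma_n))\geq\biggl\lfloor\frac{5}{2}n\biggr\rfloor-2.
\end{equation}
Their main theorem places $c_\Sigma$ between $5/2$ and $4$. For a one-holed surface with $g$ cross-caps, it gives the upper bounds $4-1/(2g)$ when $g\geq3$ and $23/8$ when $g=2$. The only rate they determine is that of the unpunctured M\"obius strip $\M$, which is $5/2$. Our first result provides all the other rates.

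\begin{thm}\label{thm.main}
Let $\Sigma$ be a non-orientable filling surface. If $\Sigma$ is a M\"obius strip with at most one puncture, then $c_\Sigma=5/2$. Otherwise $c_\Sigma=3$, and there is a constant $K_\Sigma$ such that, for all $n$,
$$
3n-12\leq\diam(\MF(\Sigma_n))\leq3n+K_\Sigma.
$$
\end{thm}

In particular, the rate of a non-orientable one-holed surface is a monotonic function of its number of cross-caps. This settles the non-orientable half of \cite[Question 1.4]{PPP25}. Theorem \ref{thm.main} also shows that the bound $23/8$ stated in \cite{PPP25} for the one-holed Klein bottle does not hold. The argument for that bound, carried over from the torus, assumes that any two pairs of arcs that cut the surface into a disk are related by a homeomorphism. In the Klein bottle, some of these pairs contain an arc with an orientable complement and others do not.

For the M\"obius strip, $\MF(\M_n)$ and $\F(\M_n)$ are the same graph, and its diameter is shown in \cite{PPP25} to be at most $\lfloor5n/2\rfloor$. Our second result closes the gap with (\ref{eq.PPP}).

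\begin{thm}\label{thm.mobius}
For all positive $n$,
$$
\diam(\F(\M_n))=\biggl\lfloor\frac{5}{2}n\biggr\rfloor-2.
$$
\end{thm}

A triangulation is \emph{simplicial} if it has neither loops nor multiple arcs. The simplicial triangulations of $\M_n$ exist when $n\geq5$ and induce a subgraph $\F_\star(\M_n)$ of $\F(\M_n)$. Edelman and Reiner \cite{ER97} proved that this subgraph is connected and asked what its diameter is. The bounds obtained in \cite{PPP25} are $\lfloor5n/2\rfloor-16$ and $4n+O(1)$. Our third result is that the true rate lies strictly between them.

\begin{thm}\label{thm.simplicial}
There is a constant $K$ such that, for all $n\geq5$,
$$
3n-26\leq\diam(\F_\star(\M_n))\leq3n+K.
$$
\end{thm}

We do not determine the additive constants in Theorems \ref{thm.main} and \ref{thm.simplicial}, which leaves the following.

\begin{qtn}
Is $\diam(\F_\star(\M_n))-3n$ constant for all large enough $n$? Is this true of $\diam(\MF(\Sigma_n))-3n$ when $c_\Sigma=3$?
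\end{qtn}

The upper bound $3n+K_\Sigma$ is proven in Section \ref{sec.2} and the lower bound $3n-12$ in Section \ref{sec.3}. Section \ref{sec.4} deals with the two exceptional surfaces, which proves Theorem \ref{thm.mobius} and completes the proof of Theorem \ref{thm.main}. Theorem \ref{thm.simplicial} is established in Section \ref{sec.5}. Besides elementary properties of triangulations, we only rely on (\ref{eq.PPP}) and on the two connectedness results quoted above. Throughout, $d$ is the distance in $\F(\Sigma_n)$.

\section{Sweeping the privileged boundary}\label{sec.2}

In this section, $\Sigma$ is any filling surface. An arc is \emph{parallel} to a segment of the privileged boundary if it is homotopic to that segment with fixed endpoints. This includes the boundary arcs between consecutive points. The \emph{degree} of a point in a triangulation is the number of ends of interior arcs at that point. A point of degree $0$ is an \emph{ear}.

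We first describe a way to create an ear. It realizes by flips the contraction of a boundary arc from \cite{PP17,Pou14}, and it is a variant of \cite[Lemma 3.2]{PP17}. Assume that $n\geq2$ and let $\alpha$ be an arc of the privileged boundary, with endpoints $p$ and $u$. Let $t$ be the triangle incident to $\alpha$ and $x$ its third vertex. As $p\neq u$, the sides $px$ and $ux$ of $t$ are distinct arcs. If $ux$ is a boundary arc, then $u$ is an ear. Otherwise, $ux$ bounds another triangle $uxy$ and we flip it. We regard this flip as turning $t$ into $puy$ and $uxy$ into $pxy$. Thus one corner of a triangle other than $t$ slides from $u$ to $p$ along $\alpha$. We repeat this until $u$ is an ear, and then cut $t$ off, which leaves a triangulation of $\Sigma_{n-1}$. We call this \emph{peeling $u$ towards $p$}.

The number of corners at $u$ outside of $t$ is at most the degree of $u$, and each flip decreases that number by one. This proves the following.

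\begin{prop}\label{prop.peel}
Peeling $u$ only flips arcs incident to $u$, and the number of flips is at most the degree of $u$.
\end{prop}

Number the points of the privileged boundary from $1$ to $n$ along that boundary, and let $S$ be a set of these points that contains $1$ and $n$. The \emph{forward sweep} of a triangulation peels the points outside of $S$ in increasing order, each towards the preceding point of $S$. The \emph{backward sweep} peels them in decreasing order, each towards the following point of $S$. Either sweep leaves a triangulation of $\Sigma_{|S|}$, and the triangles that it cuts off do not depend on the initial triangulation. Arcs with both endpoints in $S$ are never flipped.

\begin{lem}\label{lem.sweep}
The forward and backward sweeps of a triangulation $T$ together use at most $3n+K$ flips, where $K$ only depends on $\Sigma$ and $|S|$.
\end{lem}
\begin{proof}
Follow the triangles of $T$ along a sweep and charge each flip to the corner that slides. A corner slides at most once per sweep, because it lands in $S$. Hence every triangle is charged at most six times in total.

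Call a triangle of $T$ \emph{good} if it has a side parallel to a segment $[i,j]$ disjoint from $S$. We can choose this side so that the third vertex is not strictly between $i$ and $j$. Indeed, if it is, the triangle lies in the disk cut off by that side, and either of its other sides will do. When the forward sweep reaches $j$, either the triangle has been cut off or the chosen side has become the boundary arc $\alpha$. In the latter case the triangle plays the role of $t$ and is cut off without further charge. Hence, the forward sweep only charges its corners at points less than $j$. Likewise, the backward sweep only charges its corners at points greater than $i$. A good triangle is therefore charged at most three times.

Among the arcs of $T$ parallel to a segment disjoint from $S$, consider those whose segment is maximal. If the segment consists of $\ell$ boundary arcs, then such an arc cuts off $\ell-1$ good triangles and bounds another good triangle on its other side. By maximality, no triangle is counted twice. Since these segments contain at least $n-2|S|$ boundary arcs, there are at least $n-2|S|$ good triangles. The total number of triangles is $n$ plus a constant that depends on $\Sigma$, and the lemma follows.
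\end{proof}

\begin{thm}\label{thm.upper}
For every filling surface $\Sigma$, there is a constant $K_\Sigma$ such that $\diam(\MF(\Sigma_n))\leq3n+K_\Sigma$ for all $n$.
\end{thm}
\begin{proof}
Assume that $n\geq2$ and take $S=\{1,n\}$. Given two triangulations, Lemma \ref{lem.sweep} shows that either their two forward sweeps or their two backward sweeps use at most $3n+K$ flips. The resulting triangulations of $\Sigma_n$ agree outside of a copy of $\Sigma_2$, so their distance in $\MF(\Sigma_n)$ is at most $\diam(\MF(\Sigma_2))$.
\end{proof}

\section{Far apart triangulations from crossing zigzags}\label{sec.3}

Assume that $n\geq4$. In this section, the privileged boundary is split into a \emph{top path} through the points $1,3,5,\ldots$, a \emph{bottom path} through the points $2,4,6,\ldots$, a boundary arc $\lambda$ between $1$ and $2$, and a boundary arc $\rho$ between $n-1$ and $n$. We picture $\lambda$ on the left and $\rho$ on the right. A \emph{zigzag} is a disk formed by $n-2$ successively adjacent triangles with vertices $i-1$, $i$, and $i+1$, where $1<i<n$, each incident to the boundary arc between $i-1$ and $i+1$. Zigzags are also the basis of the lower bounds in \cite{PPP25,PP17,PP18a}, which are proven by induction on $n$. We use a potential function instead.

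Contract the top path to a point $a$ and the bottom path to a point $b$. As in \cite{PPP25,PP17}, this turns a triangulation $T$ of $\Sigma_n$ into a triangulation of $\Sigma_2$, which we call the \emph{core} of $T$. A zigzag collapses to a single arc between $a$ and $b$.

\begin{thm}\label{thm.cross}
Let $T^-$ and $T^+$ be triangulations of $\Sigma_n$ containing zigzags that collapse to arcs $\eps^-$ and $\eps^+$ of $\Sigma_2$. Assume that
\begin{enumerate}
\item[(i)] at least one of $\eps^-$ and $\eps^+$ is separating, and
\item[(ii)] $\eps^-$ and $\eps^+$ cross, and still do when any one puncture is forgotten.
\end{enumerate}
Then $d(T^-,T^+)\geq3n-12$.
\end{thm}

We first describe how flips interact with the core. An arc is \emph{flat} if it is parallel to a segment of the top path or of the bottom path. A triangle has zero, one, or three flat sides. Those without a flat side become the triangles of the core. A triangle with exactly one flat side is a \emph{bead}. If this side has endpoints $r<r'$, the real interval $[r,r']$ is the \emph{base} of the bead, and the opposite vertex is its \emph{apex}. There are top beads and bottom beads. Their flat sides are the maximal flat arcs of $T$, so the bases of the top beads tile the top path and those of the bottom beads tile the bottom path. The arcs of $T$ that collapse to a given arc of the core form a sequence in which consecutive arcs are separated by a bead. We call this sequence, with its beads, a \emph{band}.

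A \emph{direction} is an oriented arc of $\Sigma_2$ that starts at $a$ or $b$. The directions of the core at $a$ are linearly ordered from left to right, beginning with $\lambda$ and ending with $\rho$, and so are those at $b$. Each bead has a direction, namely the arc it collapses to, oriented from base to apex. For a direction $\zeta$ of the core, let $I(\zeta)$ be the closed interval spanned by the starting points of the oriented arcs of $T$ that collapse to $\zeta$. It is the union of the bases of the beads with direction $\zeta$, or a single point if there is no such bead. Consecutive directions have abutting intervals.

There are five kinds of flips, according to the flat sides of the quadrilateral.
\begin{itemize}
\item If all four sides are flat, the core and the beads are unaffected.
\item If exactly two adjacent sides are flat, the flip is a \emph{merge} or its inverse, a \emph{split}. A merge replaces two adjacent beads with the same apex and direction by a single bead, whose base is the union of their bases.
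\item If exactly two opposite sides are flat, the flip is a \emph{swap}. Two consecutive beads of a band exchange places, and they keep their bases and directions.
\item If exactly one side is flat, the flip is a \emph{shift}. A bead at the end of a band keeps its base and passes to a consecutive direction of the core.
\item If no side is flat, the flip is a \emph{core flip}. It removes an arc of the core whose band has no bead. All the beads keep their bases and directions.
\end{itemize}
Only core flips modify the core, and only shifts and core flips affect the intervals $I(\zeta)$.

\begin{defn}
Let $\eps$ be $\eps^-$ or $\eps^+$. A direction $\zeta$ at $a$ and a direction $\eta$ at $b$ are \emph{$\eps$-coupled} if some triangulation of $\Sigma_2$ has a triangle with side $\eps$ whose two other sides, oriented towards the corner opposite to $\eps$, are $\zeta$ and $\eta$.
\end{defn}

Given $\eps$, each of two coupled directions determines the other. The assumptions of Theorem \ref{thm.cross}, which are in force until its proof is complete, are used through the next two lemmas.

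\begin{lem}\label{lem.sides}
If a triangulation of $\Sigma_2$ contains $\eps^-$ and two $\eps^+$-coupled directions $\zeta$ and $\eta$, then one of these directions is to the left of $\eps^-$ and the other is to the right. The same holds with $\eps^-$ and $\eps^+$ exchanged.
\end{lem}
\begin{proof}
Put all the arcs in minimal position and let $t$ be the triangle with sides $\eps^+$, $\zeta$, and $\eta$. Since $\eps^-$ crosses neither $\zeta$ nor $\eta$, each of its crossings with $\eps^+$ begins a segment of $\eps^-$ in $t$ that ends at the corner opposite to $\eps^+$. By symmetry, we can assume that this corner is at $a$. As $\eps^-$ has only one end at $a$, there is exactly one crossing.

If $\eps^-$ is separating, then that segment splits $t$ into two parts that lie on different sides of $\eps^-$, one bounded by $\zeta$ and the other by $\eta$, and we are done. Otherwise, $\eps^+$ is separating. Say that $t$ lies on its left. At $a$, the corner of $t$ opposite to $\eps^+$ then comes before the corner of $t$ between $\zeta$ and $\eps^+$, so $\eps^-$ is to the left of $\zeta$. After the crossing, $\eps^-$ remains on the right of $\eps^+$. Hence it is to the right of $\eta$ at $b$.
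\end{proof}

\begin{lem}\label{lem.consecutive}
Let $\zeta$, $\eta^-$, and $\eta^+$ be directions in a triangulation of $\Sigma_2$. If $\zeta$ is $\eps^-$-coupled with $\eta^-$ and $\eps^+$-coupled with $\eta^+$, then $\eta^-$ and $\eta^+$ are not consecutive.
\end{lem}
\begin{proof}
Assume that they are consecutive. The three directions end at the same point $x$. If $x$ is a puncture, they form an embedded tripod. Once $x$ is forgotten, $\eps^-$ and $\eps^+$ are isotopic to two paths in this tripod and can be drawn without crossing, which contradicts (ii).

Now assume that $x$ is on the boundary, so that the arc ends at $x$ are linearly ordered. Let $\kappa^\pm$ be the open sector at $x$ between the terminal ends of $\zeta$ and $\eta^\pm$. One can draw $\eps^\pm$ by running alongside $\zeta$, then across $\kappa^\pm$ near $x$, and then back alongside $\eta^\pm$.

Since $\kappa^-$ is a corner of a triangle with sides $\zeta$ and $\eta^-$, it contains no end of these two arcs. Neither does it contain the initial end of $\eta^+$, for otherwise the consecutive initial end of $\eta^-$ would be in its closure. The symmetric statements hold for $\kappa^+$. It follows that $\eta^+$ is not the reverse of $\eta^-$: the two ends of this loop would be consecutive, and one of the two sectors would contain one of them. Hence, the three underlying arcs are distinct, and the only end of these arcs that may lie in $\kappa^\mp$ is the terminal end of $\eta^\pm$.

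If $\kappa^-$ and $\kappa^+$ are on different sides of $\zeta$, then the two drawings do not cross. Otherwise the sectors are nested, and it suffices to draw the arc with the larger sector closer to $\zeta$ and to $x$ than the other. This again contradicts (ii).
\end{proof}

A top bead and a bottom bead are \emph{interlaced} if the base of each contains exactly one endpoint of the base of the other. A bead is interlaced with at most two beads. Let $P^\pm(T)$ be the number of interlaced pairs of beads of $T$ whose directions are $\eps^\pm$-coupled, and set
$$
Q(T)=P^-(T)-P^+(T).
$$

When two beads are merged, a bead that is interlaced with exactly one of them is interlaced with the merged bead, and no other bead is. At most one bead is interlaced with both. Hence, a merge deletes at most two interlaced pairs and preserves the others along with their directions.

\begin{lem}\label{lem.Q}
A flip changes $Q$ by at most $2$.
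\end{lem}
\begin{proof}
Each interlaced pair contributes $-1$, $0$, or $1$ to $Q$, so the statement holds for merges and splits. A shift affects at most two pairs, and by Lemma \ref{lem.consecutive} it changes the contribution of each by at most $1$. The other flips do not change $Q$.
\end{proof}

Now consider a triangulation $T$ whose core contains $\eps^-$. By \emph{the band}, we shall mean the band of $\eps^-$. Let $N_1(T)$ be the number of its beads. Call such a bead \emph{acute} if its apex, viewed as a number, belongs to its base, and let $N_2(T)$ be the number of acute beads. Since $\eps^-$ comes from a zigzag, its left side at $a$ is also its left side at $b$. Hence, the directions immediately to the left of $\eps^-$ at $a$ and at $b$ are $\eps^-$-coupled, and so are those immediately to the right. Let $N_3(T)$ be the number of pairs $(\zeta,\eta)$, among these two, such that $I(\zeta)$ meets $I(\eta)$. Our potential is
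$$
\Phi(T)=N_1(T)+\frac{N_2(T)+N_3(T)+P^-(T)}{2}.
$$

\begin{lem}\label{lem.potential}
A flip that keeps $\eps^-$ in the core decreases $\Phi$ by at most $1$. It does not decrease $\Phi$ if it is a split, a shift into the band, or a swap of two beads with disjoint bases.
\end{lem}
\begin{proof}
A core flip only affects $N_3$, which lies between $0$ and $2$. A swap only affects $N_2$, by at most $2$. Before a swap, the apex of each of the two beads is an endpoint of the base of the other, so neither is acute if these bases are disjoint. A merge within the band decreases $N_1$ by $1$ and preserves the other terms. A merge outside of the band only affects $P^-$, which it decreases by $0$ or $2$. This also settles the case of splits.

Consider a shift of a bead with base $[r,r']$, and first assume that this bead is not in the band. Let $\zeta$ be its direction. The interval $I(\zeta)$ shrinks but retains an endpoint of the base, say $r$. Thus $P^-$ decreases by at most $2$ and $N_3$ by at most $1$. If $N_3$ decreases, then $r$ is not in $I(\eta)$, where $\eta$ is the direction $\eps^-$-coupled with $\zeta$. In that case, the bead is interlaced with at most one bead of direction $\eta$. Hence, $N_3+P^-$ always decreases by at most $2$. As $N_1$ and $N_2$ do not decrease, $\Phi$ decreases by at most $1$, and it does not decrease if the bead enters the band.

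Finally, assume that the bead leaves the band. By symmetry, we can take it to be a top bead that leaves on the left. Let $\zeta$ and $\eta$ be the directions immediately to the left of $\eps^-$ at $a$ and $b$. The right endpoint of $I(\zeta)$ moves from $r$ to $r'$, while that of $I(\eta)$ is the former apex $q$ of the bead. The shift decreases $N_1$ by $1$ and decreases neither $N_3$ nor $P^-$. It remains to compensate for the loss in $N_2$ when $r<q<r'$. If $r$ belongs to $I(\eta)$, then the bead is interlaced with a bead of direction $\eta$, and $P^-$ increases. Otherwise, $I(\eta)$ is contained in $(r,r')$, and $N_3$ increases.
\end{proof}

\begin{lem}\label{lem.start}
Consider a path $(T_i)_{0\leq i\leq k}$ from $T^-$ to $T^+$. If the first flip that removes $\eps^-$ from the core is the one between $T_s$ and $T_{s+1}$, then
$$
s\geq\frac{3}{2}n-6-\frac{Q(T_s)}{2}.
$$
\end{lem}
\begin{proof}
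The band of $T^-$ has $n-2$ beads, all acute, and that of $T_s$ has none. Hence,
$$
\Phi(T_0)-\Phi(T_s)\geq\frac{3}{2}(n-2)-1-\frac{P^-(T_s)}{2}.
$$
By Lemma \ref{lem.potential}, it suffices to find $P^+(T_s)/2-2$ flips among the first $s$ that do not decrease $\Phi$.

The band of $T_s$ is a single arc, with endpoints $p<q$. Say that $p$ is on the top path, the other case being identical. A top bead to the left of the band cannot be interlaced with a bottom bead to its right. By Lemma \ref{lem.sides}, each pair counted by $P^+(T_s)$ therefore consists of a top bead to the right of the band and a bottom bead to its left. These pairs are the edges of a bipartite graph of maximum degree at most $2$, so we can select at least $P^+(T_s)/2$ of them that are pairwise disjoint.

Name each bead after the left endpoint of its base, so that a merge deletes one name and a split creates one. Call a bead of $T_s$ \emph{clean} if its name is present in all of $T_0$ to $T_s$ and is never shifted into the band during this time. Each bead that is not clean accounts for its own split or its own shift into the band. This provides one of the desired flips for each selected pair that contains such a bead.

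Let $(x_1,y_1)$ to $(x_m,y_m)$ be the names in the remaining selected pairs, where $x_1<\cdots<x_m$ are on the top path. Then $y_1<\cdots<y_m$, and $x_2<y_i$ when $i\geq3$. For any such $i$, the bead $x_1$ starts to the left of $y_i$ in the band. Being clean, both leave the band only once, $x_1$ on the right and $y_i$ on the left. They must therefore be swapped before either leaves. At that time the base of $x_1$ is contained in $[x_1,x_2]$ because $x_2$ is clean, so the two bases are disjoint. This provides at least $m-2$ further flips, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cross}]
Consider a path $(T_i)_{0\leq i\leq k}$ from $T^-$ to $T^+$ and let $s$ be as in Lemma \ref{lem.start}. Let $t$ be the least index such that the cores of $T_t$ to $T_k$ all contain $\eps^+$. As $\eps^-$ and $\eps^+$ cross, $s<t$. Lemma \ref{lem.start}, applied to the path and to its reverse, and Lemma \ref{lem.Q} yield
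$$
s\geq\frac{3}{2}n-6-\frac{Q(T_s)}{2},\qquad
k-t\geq\frac{3}{2}n-6+\frac{Q(T_t)}{2},\qquad
t-s\geq\frac{Q(T_s)-Q(T_t)}{2}.
$$
Summing these inequalities shows that $k\geq3n-12$.
\end{proof}

\begin{thm}\label{thm.lower}
If $\Sigma$ is a non-orientable filling surface other than a M\"obius strip with at most one puncture, then $\diam(\MF(\Sigma_n))\geq3n-12$.
\end{thm}
\begin{proof}
We can assume that $n\geq4$. We build $\Sigma_n$ in two ways by gluing triangulated surfaces to the left and right sides of a zigzag, which results in two triangulations $T^-$ and $T^+$. We then check the assumptions of Theorem \ref{thm.cross} using only the topological types of the glued surfaces. They will therefore also hold for $T^-$ and any image of $T^+$ under $\Mod(\Sigma_n)$. Since a path in $\MF(\Sigma_n)$ lifts to a path from $T^-$ to such an image, the theorem will follow.

Assume that $\Sigma$ has an even number of cross-caps. Then it can be obtained by attaching the two sides of the zigzag to two boundary components of a connected orientable surface, each with two marked points, in such a way that the result is non-orientable. This defines $T^-$, and the complement of $\eps^-$ is orientable. For $T^+$, glue a copy of $\M_2$ to the left side of the zigzag and the rest of the surface to the right side. Then $\eps^+$ is separating and both of its sides are non-orientable. An arc that does not cross $\eps^+$ misses one of these sides and has a non-orientable complement. Hence $\eps^-$ and $\eps^+$ cross, whether or not a puncture is forgotten.

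Assume that $\Sigma$ has an odd number of cross-caps. Then it is the boundary connected sum of $\M$ with an orientable filling surface $\Pi$, which is not a disk with at most one puncture. For $T^-$, glue $\M_2$ on the left of the zigzag and $\Pi_2$ on the right. For $T^+$, do the opposite. Both $\eps^-$ and $\eps^+$ are separating. Suppose that they do not cross, possibly after one puncture is forgotten. If $\eps^+$ lies to the right of $\eps^-$, then $\Pi$ contains a M\"obius strip, which is impossible. If it lies to the left, then the copy of $\Pi$ to the right of $\eps^-$ is contained in the unpunctured M\"obius strip to the right of $\eps^+$. This is impossible as well, because $\Pi$ has positive genus, a non-privileged boundary component, or a puncture that has not been forgotten.
\end{proof}

\section{The M\"obius strip with at most one puncture}\label{sec.4}

Number the marked points of $\M_n$ modulo $n$ along the boundary. The \emph{length} of a boundary segment is the number of its boundary arcs. A triangulation of $\M_n$ has $n$ interior arcs, each of which is either non-separating or parallel to the boundary.

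The universal cover of $\M_n$ is a strip, with marked points indexed by the integers on both of its boundary lines. The non-separating arcs lift to arcs between the two lines. These lifts are the pairs $(v,w)$ such that $v\leq w\leq v+n$, and the deck group is generated by $(v,w)\mapsto(w,v+n)$. The lifts of the non-separating arcs of a triangulation form a bi-infinite sequence, its \emph{staircase}, in which each pair is obtained from the previous one by increasing one coordinate. Two consecutive lifts bound a triangle whose third side is parallel to the boundary. These lifts form a connected graph and the generator of the deck group exchanges the two lines. Hence, the non-separating arcs of a triangulation contain a closed walk of odd length, that is, they form a non-bipartite graph.

The following lemma takes the place of the central triangles of \cite{PPP25}.

\begin{lem}\label{lem.half}
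Let $G^-$ and $G^+$ be non-bipartite graphs, possibly with loops, whose vertices are among $n$ points on a circle. Some segment of length at most $n/2$ contains both endpoints of an edge of $G^-$ and both endpoints of an edge of $G^+$.
\end{lem}
\begin{proof}
Space the points evenly. Let $\Theta^\pm$ be the set of the angles $\theta$ such that the closed half-circle $[\theta,\theta+\pi]$ contains both endpoints of an edge of $G^\pm$. These sets are closed. Since $G^\pm$ is not bipartite, $\Theta^\pm$ and $\Theta^\pm+\pi$ cover the circle. By connectedness, $\Theta^-$ contains two opposite angles, and one of them belongs to $\Theta^+$.
\end{proof}

Assume that $n\geq2$. A \emph{fan} is a triangulation of $\M_n$ whose interior arcs are all incident to the point $0$. A fan contains the non-separating loop $(0,0)$, and the points $j$ with $0<j<n$ such that it contains $(0,j)$ form an interval. If this interval is $[v,w]$, then the fan is determined. It is the triangulation $C_0(v,w)$ of \cite{PPP25}, which we denote by $C(v,w)$. If the interval is empty, then the fan contains a separating loop. It is then determined by the third vertex $v$ of the triangle outside of that loop, and we denote it by $D(v)$. Borrowing a term from \cite{PP18a}, we call $v$ and $w$ the \emph{hands} of $C(v,w)$ and $v$ the hand of $D(v)$. The hands are the points that are joined to $0$ by more than one arc.

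A single flip changes $v$ or $w$ by one in $C(v,w)$, as long as $0<v\leq w<n$. A single flip also changes $C(v,v)$ into $D(v)$, or $D(v)$ into $D(v+1)$. Consider two fans whose hands lie in a segment of length $\ell$ that avoids $0$. By moving the hands monotonically with these flips, as in \cite{PPP25}, one finds that their distance is at most
\begin{equation}\label{eq.fans}
\ell+2.
\end{equation}
It is at most $\ell+1$ if one of the fans is of the form $D(v)$. It is also at most $\ell+1$ for $C(v,w)$ and $C(v',w')$ if the intervals $[v,w]$ and $[v',w']$ are at distance at most $1$, since $|v-v'|+|w-w'|$ flips always suffice.

\begin{lem}\label{lem.fan}
Let $T$ be a triangulation of $\M_n$ that contains the non-separating arc $(v,w)$, where $0\leq v\leq w<n$.
\begin{enumerate}
\item[(i)] If $v>0$, then $d(T,C(v,w))\leq n-k$, where $k$ is the degree of $0$ in $T$.
\item[(ii)] If $v=0$, let $k$ be the number of ends of interior arcs at $0$ that lie strictly between the boundary arc from $-1$ to $0$ and the lift $(0,w)$. Then $T$ is at most $n-1-k$ flips away from $C(1,w)$ when $w>0$, and from $D(1)$ when $w=0$.
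\end{enumerate}
\end{lem}
\begin{proof}
Cutting along the arc results in a polygon with $n-1$ diagonals, whose vertices are $w-n$ to $v$ on the first line and $v$ to $w$ on the second. In both cases, $k$ diagonals are incident to the vertex $0$ of the first line. As long as some diagonal is not incident to that vertex, there is a flip that increases its degree \cite{STT88}. Hence, $n-1-k$ flips make all the diagonals incident to it. If $v=0$, the announced fan has been reached. If $v>0$, it is reached by further flipping $(v,w)$.
\end{proof}

Given two triangulations $T^-$ and $T^+$ of $\M_n$, write $\delta^\pm(u)$ for the degree of $u$ in $T^\pm$ and set $\delta=\delta^-+\delta^+$. Combining Lemma \ref{lem.fan} with the above bounds on the distance between fans gives the following.

\begin{lem}\label{lem.paths}
Let $\gamma^-$ and $\gamma^+$ be non-separating arcs of $T^-$ and $T^+$ whose endpoints all lie in a segment $J$ of length $\ell<n$.
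\begin{enumerate}
\item[(i)] If $u$ is a marked point outside of $J$, then
$$
d(T^-,T^+)\leq2n+\ell+2-\delta(u).
$$
The inequality is strict if the subsegments of $J$ spanned by $\gamma^-$ and $\gamma^+$ are at distance at most $1$.
\item[(ii)] If $J=[0,\ell]$, $\gamma^-=(0,w)$, and $\gamma^+$ is not incident to $0$, then
$$
d(T^-,T^+)\leq2n+\ell-k-\delta^+(0),
$$
where $k$ is as in Lemma \ref{lem.fan}(ii) for $T^-$. The inequality is strict if $w=0$.
\end{enumerate}
\end{lem}

For (i), use the fans at $u$. For (ii), use the fans at $0$, whose hands then lie in $[1,\ell]$.

\begin{proof}[Proof of Theorem \ref{thm.mobius}]
By (\ref{eq.PPP}), only the upper bound needs to be proven. We use induction on $n$. The bound holds when $n\leq2$ because $\M_1$ has one triangulation and $\M_2$ has four. Let $n\geq3$ and assume for contradiction that
\begin{equation}\label{eq.far}
d(T^-,T^+)\geq2n+\lfloor n/2\rfloor-1.
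\end{equation}
By Proposition \ref{prop.peel}, this distance is at most $\delta(u)+\diam(\F(\M_{n-1}))$ for every point $u$. By induction, $\delta$ is therefore at least $3$ everywhere, and at least $4$ everywhere if $n$ is even.

Let $J$ be a shortest segment that contains the endpoints of a non-separating arc of each triangulation. Its length $\ell$ is at most $\lfloor n/2\rfloor$ by Lemma \ref{lem.half}, so some marked point lies outside of $J$. Comparing Lemma \ref{lem.paths}(i) with (\ref{eq.far}) shows that $n=2\ell+1$ and that $\delta$ is equal to $3$ on the $\ell$ points outside of $J$. It also shows that any two such arcs span subsegments of $J$ at distance at least $2$.

We can therefore assume that $J=[0,\ell]$, that $T^-$ contains an arc $(0,q)$, and that $T^+$ contains an arc $(r,\ell)$, with $q$ and $r$ in $J$. Take $q$ as large and $r$ as small as possible within $J$. Then $r\geq q+2$, so $\ell\geq2$. By the minimality of $J$, the lift that follows $(0,q)$ in the staircase of $T^-$ is not obtained by increasing the first coordinate. It is thus $(0,q')$ with $\ell<q'\leq n$. Likewise, the lift that precedes $(r,\ell)$ in the staircase of $T^+$ is $(r',\ell)$ with $\ell-n\leq r'<0$. The endpoints of these two new arcs lie in the segment $J'=[\ell,n]$, of length $\ell+1$. By Lemma \ref{lem.paths}(i) for $J'$, the function $\delta$ is at most $4$ on the $\ell-1$ interior points of $J$.

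Let $k$ and $k'$ be the numbers of ends of interior arcs of $T^-$ at $0$ that come before $(0,q)$ and after $(0,q')$, respectively. Then $\delta^-(0)=k+k'+2$. Apply Lemma \ref{lem.paths}(ii) to $J$ and, after reversing the orientation of the boundary, to $J'$. With (\ref{eq.far}), this gives
$$
k+\delta^+(0)\leq1\qquad\mbox{and}\qquad k'+\delta^+(0)\leq2.
$$
Hence $\delta(0)\leq5$. If $\ell=2$, then $q=0$, the first inequality is strict, and $\delta(0)\leq4$. By symmetry, the same bounds hold for $\delta(\ell)$. The sum of $\delta$ over all the points is $4n=8\ell+4$, so
$$
8\ell+4\leq3\ell+4(\ell-1)+\delta(0)+\delta(\ell).
$$
This reads $\delta(0)+\delta(\ell)\geq\ell+8$, which fails both when $\ell=2$ and when $\ell\geq3$.
\end{proof}

\begin{thm}\label{thm.punctured}
If $\Sigma$ is a once-punctured M\"obius strip and $n\geq3$, then
$$
\diam(\MF(\Sigma_n))\leq\frac{5}{2}n+8.
$$
\end{thm}
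\begin{proof}
Call \emph{wheel} a triangulation of $\Sigma_n$ whose interior arcs are all incident to the puncture $x$. Its hands are the boundary points joined to $x$ by more than one arc.

A triangulation $T$ of $\Sigma_n$ contains an arc from $x$ to some boundary point $u$. Cutting along that arc results in a triangulation of $\M_{n+2}$ in which $x$ is the point $0$ and the points $-1$ and $1$ are copies of $u$. Consider the graph of its non-separating arcs, and identify $-1$, $0$, and $1$ with $u$. This gives a non-bipartite graph $G(T)$ on the $n$ boundary points of $\Sigma_n$. By applying Lemma \ref{lem.fan} and gluing back, we find for each edge of $G(T)$ a wheel at most $n+2$ flips away from $T$ whose hands are the endpoints of that edge.

By Lemma \ref{lem.half}, any two triangulations of $\Sigma_n$ can thus be changed, with at most $2n+4$ flips in total, into two wheels whose hands lie in a segment $J$ of length at most $n/2$. Pick a boundary point $y$ outside of $J$. Each wheel has a unique arc from $x$ to $y$. As both of these arcs cut $\Sigma_n$ into a M\"obius strip, we can assume up to $\Mod(\Sigma_n)$ that they coincide. Cutting along this arc turns the wheels into two fans of $\M_{n+2}$ with their hands in $J$. By (\ref{eq.fans}), these fans are at most $n/2+2$ flips apart.
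\end{proof}

Theorem \ref{thm.main} now follows from (\ref{eq.PPP}) and Theorems \ref{thm.mobius}, \ref{thm.upper}, \ref{thm.lower}, and \ref{thm.punctured}.

\section{The diameter of $\F_\star(\M_n)$}\label{sec.5}

We begin with the upper bound. Call \emph{certificate} a set of non-separating arcs of $\M_n$ such that, for any two marked points, some arc in the set is incident to neither.

\begin{lem}\label{lem.certificate}
A triangulation of $\M_n$ that contains a certificate is simplicial. Conversely, every simplicial triangulation of $\M_n$ contains a certificate with at most six endpoints.
\end{lem}
\begin{proof}
A loop, or a pair of arcs with the same endpoints, forms a non-contractible closed curve through at most two marked points. The complement of a non-separating arc is a disk, so every non-separating arc of the triangulation meets this curve, necessarily at one of these points. This proves the first assertion.

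In a simplicial triangulation, the non-separating arcs contain an odd cycle of length at least $3$. If its length is at least $7$, take three disjoint arcs from it. If its length is $5$, take the whole cycle. Otherwise, let $u<v<w$ be its vertices. If the lifts $(u,v)$ and $(u,w)$ were consecutive in the staircase, the third side of the triangle between them would be a second arc from $v$ to $w$. Hence, some non-separating arc joins $u$ to a point strictly between $v$ and $w$. The same argument at $v$ and at $w$ results in three disjoint non-separating arcs.
\end{proof}

\begin{thm}\label{thm.simplicial.upper}
There is a constant $K$ such that $\diam(\F_\star(\M_n))\leq3n+K$ for all $n\geq5$.
\end{thm}
\begin{proof}
Given two simplicial triangulations, choose in each a certificate with at most six endpoints. Let $S$ consist of these endpoints, $1$, and $n$, so that $|S|\leq14$. The sweeps of Section \ref{sec.2} preserve the certificates and therefore take place in $\F_\star(\M_n)$. By Lemma \ref{lem.sweep}, either the two forward sweeps or the two backward sweeps use at most $3n+O(1)$ flips. They cut off the same triangles and leave two simplicial triangulations of $\M_{|S|}$. By \cite{ER97}, these are joined by a path in $\F_\star(\M_{|S|})$, whose length is bounded because $|S|$ is. By Lemma \ref{lem.certificate}, this path remains simplicial when the triangles that were cut off are put back.
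\end{proof}

We turn to the lower bound, for which it is enough to forbid loops. Assume that $n\geq9$ and number the marked points as in Section \ref{sec.3}. Let $B^-$ consist of the simplicial triangulation of $\M_5$ on the points $1$ to $5$, glued along the arc between $4$ and $5$ to the disk formed by the triangles with vertices $i-1$, $i$, and $i+1$, where $5\leq i<n$. Let $B^+$ be the image of $B^-$ under $i\mapsto n+1-i$. Both triangulations are simplicial.

\begin{thm}\label{thm.loopless}
A path from $B^-$ to $B^+$ through triangulations without loops has length at least $3n-26$.
\end{thm}

We use two properties of $B^-$ and $B^+$. When $5\leq v\leq n-4$, each has exactly one triangle whose middle vertex in the numerical order is $v$, and the vertices of that triangle are $v-1$, $v$, and $v+1$. When $4\leq v\leq n-4$, the arcs from $v$ to $v+1$ in $B^-$ and in $B^+$ pass on different sides of the cross-cap, so they form a non-contractible closed curve $\gamma_v$.

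Fix a path as in Theorem \ref{thm.loopless}. As in \cite{PW26,STT88}, we view its flips as tetrahedra glued along triangles, but we only need the dual graph $G$ of this complex. The nodes of $G$ are the flips. Its edges, which we call \emph{faces}, are the triangles along the path, each joining the flip that creates it to the next flip that removes it. The triangles of $B^-$ and $B^+$ are edges with a loose end. Since there are no loops, each flip has four distinct vertices $p_1<p_2<p_3<p_4$. It has an arc for each pair and a face for each triple of these vertices. We call it a \emph{$v$-flip} if $p_2=v$, and denote by $f(v)$ the number of $v$-flips. The \emph{label} of a flip or of a face is its arc between its two largest vertices. Isotopic labels are considered equal.

Let $5\leq v\leq n-4$. A flip has two faces with middle vertex $v$ if $v$ is $p_2$ or $p_3$, and none otherwise. Hence, the faces with middle vertex $v$ form a path $S_v$ in $G$ from $B^-$ to $B^+$, and possibly some cycles. We call this path and these cycles the \emph{strands} of $v$. Every $v$-flip lies on exactly one of them. Along a strand, the label of the faces is an arc $vw$. It changes precisely at the $v$-flips, to an arc $vw'$ that bounds a triangle together with $vw$ and the label $ww'$ of the flip. As a consequence, the labels of the $v$-flips along a strand form a closed walk. For $S_v$, this walk $\omega_v$ is based at $v+1$ and homotopic to $\gamma_v$.

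Consider a cycle of $G$ whose faces each have exactly one vertex less than or equal to $v$. This vertex changes precisely at the flips of the cycle such that $p_2\leq v<p_3$, where it moves along the arc $p_1p_2$. The two faces of the cycle at such a flip have the same label as the flip. These arcs $p_1p_2$ form a closed walk, the \emph{shadow} of the cycle. The cycle is a \emph{ring at level $v$} if its shadow is non-contractible. We also regard $S_{v+1}$, with its two loose ends joined, as a ring at level $v$. Its shadow is based at $v$ and homotopic to $\gamma_v$, for the same reason as $\omega_v$. The \emph{labels} of a ring are those of its faces.

\begin{defn}\label{def.admissible}
Consider a finite list $\mathcal{R}$ of rings at level $v$ in which $S_{v+1}$ appears exactly once. An arc is \emph{heavy} if it is a label of two members of $\mathcal{R}$. We say that $\mathcal{R}$ is \emph{admissible} when
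\begin{enumerate}
\item[(i)] no arc is a label of more than two members,
\item[(ii)] the multigraph on $\mathcal{R}$ in which each heavy arc joins its two members is a forest, and
\item[(iii)] the heavy arcs form a forest $H$ in $\M_n$, and adding to $H$ any one label of a member creates no non-contractible cycle.
\end{enumerate}
\end{defn}

We will lower the level one step at a time, and record by additional rings any amount by which $f(v)$ falls short of $3$. In the next three lemmas, $5\leq v\leq n-5$ and $\mathcal{R}$ is admissible at level $v$. A member of $\mathcal{R}$ is \emph{active} if its shadow visits $v$, and $m$ denotes the number of active members. Note that $S_{v+1}$ is active. Since a shadow is not constant, an active member passes through a positive even number of $v$-flips. The other members pass through none, and they are also rings at level $v-1$. By (i), a $v$-flip lies on at most two members. If it lies on two, we call it \emph{full}, and its label is then heavy.

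If a member passes through exactly two $v$-flips, both on $S_v$, we call the portion of the path $S_v$ between them its \emph{span}.

\begin{lem}\label{lem.planar}
If two members have spans and no common label, then their spans are disjoint or one lies in the interior of the other.
\end{lem}
\begin{proof}
The faces and flips with vertex $v$ form a trivalent subgraph of $G$. Each of these flips either merges two consecutive corners at $v$ or splits a corner in two. This subgraph can therefore be drawn without crossings in a rectangle, with time as the horizontal coordinate and the order of the corners around $v$ as the vertical one. The regions of the drawing correspond to arcs incident to $v$. Along $S_v$, the arcs towards larger vertices are all on the same side, which we call the upper side.

Call \emph{chord} of a member with a span its portion formed by the faces with smallest vertex $v$. The chord belongs to the drawing, it meets $S_v$ only at its two extremities, and it leaves $S_v$ on the upper side at both. The chord of $S_{v+1}$ includes the junction of two loose ends. These are the triangles of $B^-$ and $B^+$ incident to the boundary arc from $v$ to $v+2$, so we can join them along the top of the rectangle without creating a crossing. We close $S_v$ into a simple closed curve by going around the bottom of the rectangle. Two members without a common label have no common face, and by trivalence their chords are disjoint. The lemma now follows from the Jordan curve theorem.
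\end{proof}

\begin{lem}\label{lem.count}
We have $f(v)\geq m+1$. If equality holds, then all the $v$-flips are full except for two, $\sigma$ and $\sigma'$. Each of these two lies on exactly one member, lies on $S_v$, and has a label that is not heavy. Moreover, every member that contains a $v$-flip of $S_v$ has a span.
\end{lem}
\begin{proof}
The number of incidences between members and $v$-flips is even and at least $2m$. As $\omega_v$ is non-contractible, it is not contained in the forest $H$, so some $v$-flip is not full. The number of incidences is therefore at most $2f(v)-2$, which proves the inequality.

Assume that equality holds. Then each active member passes through exactly two $v$-flips. Moreover, all the $v$-flips are full except either for one that lies on no member, or for two that each lie on one member. In the first case, the full flips are the edges of a $2$-regular multigraph on the active members. By (ii), its components are pairs of flips with the same label. Now the labels of the $v$-flips form a union of closed walks, in which every point has even degree. The label of the remaining flip would thus be a loop, which is excluded. Hence we are in the second case, and we call the two flips $\sigma$ and $\sigma'$.

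Their labels are labels of members, and all the other $v$-flips have heavy labels. Since $\omega_v$ is non-contractible, (iii) shows that both $\sigma$ and $\sigma'$ lie on $S_v$ and that their labels are not heavy. The walk along any other strand lies in the forest $H$, so each $v$-flip of that strand shares its label with another $v$-flip of the same strand. These two flips are full and lie on the same two members. Therefore, a member with a $v$-flip outside of $S_v$ has both of its $v$-flips outside of $S_v$.
\end{proof}

\begin{lem}\label{lem.innermost}
If $f(v)=m+1$, then some member has a span whose faces all have the same label $vw$, and every label of $S_v$ between $v$ and $w$ is homotopic to that label.
\end{lem}
\begin{proof}
Say that $\sigma$ precedes $\sigma'$ along $S_v$. Their labels cut $\omega_v$ into three walks $\omega^1$, $\omega^2$, and $\omega^3$ in $H$, possibly reduced to a point. Both $\omega^1$ and $\omega^3$ lie in the tree of $H$ that contains $v+1$. The walk $\omega^2$ lies in another tree, as otherwise $\omega_v$ would be contractible by (iii).

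Let $\Gamma$ and $\Gamma'$ be the members through $\sigma$ and $\sigma'$, and let $\tau$ and $\tau'$ be their other $v$-flips. Suppose that $\tau$ comes after $\sigma'$ and $\tau'$ before $\sigma$. In the multigraph of the full flips, $\Gamma$ and $\Gamma'$ then have degree $1$ and the other active members have degree $2$. Hence $\Gamma$ and $\Gamma'$ are the extremities of a path, which has at least the two edges $\tau$ and $\tau'$. By (ii), they have no common label, and their spans contradict Lemma \ref{lem.planar}.

By symmetry, we can therefore assume that $\tau$ does not come after $\sigma'$. Let $\omega$ be the portion of $\omega_v$ strictly between the steps $\sigma$ and $\tau$. We claim that each vertex of $\omega$ appears in only one of $\omega^1$, $\omega^2$, and $\omega^3$. This is clear if $\tau$ comes after $\sigma$, since $\omega$ is then part of $\omega^2$. If $\tau$ comes before $\sigma$, then its label appears only once in $\omega_v$, because another $v$-flip with that label would be full and lie on $\Gamma$. Removing that label from $H$ then separates $\omega$ from $v+1$ and $\omega^3$, which proves the claim.

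Among the members whose span is contained in that of $\Gamma$, pick one, $\Lambda$, with a minimal span. Suppose that some $v$-flip lies in the interior of this span. That flip is full, and by (ii) one of its two members has no label in common with $\Lambda$. By Lemmas \ref{lem.planar} and \ref{lem.count}, this member has a smaller span, a contradiction. Hence, all the faces in the span of $\Lambda$ have the same label $vw$, where $w$ is a vertex of $\omega$. By the claim, the portion of $\omega_v$ between any two occurrences of $w$ is a closed walk in $H$. It is contractible, so the corresponding labels of $S_v$ are homotopic.
\end{proof}

\begin{prop}\label{prop.step}
If $5\leq v\leq n-5$ and $\mathcal{R}$ is admissible at level $v$, then there is an admissible list at level $v-1$ with at least $|\mathcal{R}|+3-f(v)$ members.
\end{prop}
\begin{proof}
The labels of $S_v$ are incident to $v$, while those of the members of $\mathcal{R}$ are not. Hence, discarding the active members and adding $S_v$ results in an admissible list at level $v-1$ with $|\mathcal{R}|-m+1$ members. This suffices if $f(v)\geq m+2$. By Lemma \ref{lem.count}, it remains to add one more ring when $f(v)=m+1$.

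Let $\Lambda$ and $w$ be the member and the point given by Lemma \ref{lem.innermost}. Replace the chord of $\Lambda$ by its span. The faces of the span are incident to $v$, whereas the faces of $\Lambda$ outside of the chord, and the flips between them, are not. The result is therefore a cycle $\Lambda'$ of $G$, and each of its faces has exactly one vertex less than $v$. The shadow of $\Lambda'$ is obtained from that of $\Lambda$ by replacing its two arcs at $v$ by the arcs $p_1p_2$ of the flips interior to the span. The faces $p_1p_2v$ of these flips provide a homotopy between the two shadows, so $\Lambda'$ is a ring at level $v-1$. We add it to the list.

The labels of $\Lambda'$ are labels of $\Lambda$, except for $vw$, which it only shares with $S_v$. Thus (i) holds. The new multigraph in (ii) is a subgraph of the old one with $S_v$ attached as a leaf, so (ii) holds as well. By Lemma \ref{lem.count}, every heavy arc in $\omega_v$ labels a full flip. Its two members were active, so this arc is no longer heavy. Hence, the new heavy arcs are $vw$ and some arcs of $H$ outside of $\omega_v$. They form a forest $H'$ in which $v$ is a leaf.

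It remains to check (iii) for a label $vw'$ of $S_v$. A cycle created by adding this label to $H'$ consists of $vw'$, $vw$, and a path from $w$ to $w'$ in $H$ that avoids the arcs of $\omega_v$. However, two vertices of $\omega_v$ in the same tree of $H$ are already connected in that tree by arcs of $\omega_v$, either within $\omega^2$ or within $\omega^1\cup\omega^3$. Therefore $w'=w$, and the cycle is contractible by Lemma \ref{lem.innermost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.loopless}]
The list whose only member is $S_{n-4}$ is admissible at level $n-5$. By Proposition \ref{prop.step}, there is an admissible list $\mathcal{R}$ at level $4$ such that
$$
|\mathcal{R}|+\sum_{v=5}^{n-5}f(v)\geq1+3(n-9)=3n-26.
$$
The shadow of a member of $\mathcal{R}$ is non-contractible and contains no loop, so it has at least two arcs. Hence, every member passes through at least two flips with $p_2\leq4<p_3$. By (i), such a flip lies on at most two members, so there are at least $|\mathcal{R}|$ of these flips. None of them is counted in the above sum, and the theorem follows.
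\end{proof}

Since $3n-26$ is negative when $n\leq8$, Theorems \ref{thm.simplicial.upper} and \ref{thm.loopless} prove Theorem \ref{thm.simplicial}.

\end{document}
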